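\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The sheaf $\alpha_X^{\bullet}$ and finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\parag{Abstract} Barlet introduced the sheaf $\alpha_X^\bullet$ of bounded meromorphic forms while looking for the largest sheaf of forms that can be pulled back by every holomorphic map. That largest sheaf is the sheaf $h_X^\bullet$ of h-differentials. We prove that, on a locally irreducible complex space, $h_X^\bullet$ consists exactly of the forms which locally become sections of $\alpha^\bullet$ on a finite covering. On an arbitrary reduced space it consists of the forms which become continuous on a Kummer covering. For varieties defined over $\Qb$ these forms even become holomorphic on a finite covering. The arithmetic hypothesis cannot be removed: the volume form of a normal Gorenstein singularity becomes holomorphic on a finite covering if and only if the singularity is rational and defined over $\Qb$. We also prove that the pull-back depends continuously on the map, and the integral on a cycle continuously on the cycle.

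\parag{AMS classification} 32 C 15 - 32 C 30 - 32 S 05 - 14 F 10 - 19 D 55.

\parag{Key words} Universal pull-back - h-differentials - Finite coverings - Field of definition of a singularity - Infinitesimal $K$-theory.

\section*{Introduction}

Which holomorphic forms on the regular part of a complex space can be pulled back by every holomorphic map, including the maps with values in the singular set? Barlet asked in [B.17] for a coherent sheaf which is maximal for this {\bf universal pull-back property}. His main theorem states the property for the sheaf $\alpha_X^\bullet$ of locally bounded forms. That statement is too general, and the erratum in [B.20] keeps only the maps between irreducible spaces whose image is not contained in the singular set.

The maximal sheaf is known in an abstract form. It is the sheaf $h_X^\bullet$ of h-differentials, studied by Huber and J\"order [H-J.14] for algebraic varieties and by J\"order [J.14] for complex spaces. A section is by definition the collection of all its pull-backs to manifolds. Kebekus [K.13] for klt singularities, then Kebekus and Schnell [K-S.21] for rational singularities, proved that every holomorphic form on the regular part has such pull-backs. Pull-backs of related sheaves are also studied in [Ka.25]. These forms need not be bounded, even on a quadratic cone, so the cited results do not describe them by the holomorphic forms of an ambient space, as the definition of $\alpha_X^\bullet$ does.

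We show that such a description exists after a {\bf finite covering}, and we determine how good it can be. There are three main results.
\begin{itemize}
\item On any reduced complex space, a form is a section of $h_X^\bullet$ if and only if, locally and after extracting roots of finitely many functions, it is induced by a {\bf continuous} form of the ambient space. Its pull-backs are then the ordinary pull-backs of this continuous form. On a locally irreducible space, $h_X^\bullet$ is exactly the sheaf of forms which become sections of $\alpha^\bullet$ on a finite covering (theorem \ref{main}).
\item On an algebraic variety defined over $\Qb$, with arbitrary singularities, all sections of $h_X^\bullet$ become {\bf holomorphic}, that is to say sections of $\Omega^\bullet/torsion$, after one finite surjective map (theorem \ref{arith}).
\item Over $\C$ this is false. For a rational Gorenstein singularity it holds {\bf if and only if} the singularity is defined over $\Qb$ (theorem \ref{belyi}). This is an analytic characterization of $\Qb$ in the spirit of Belyi's theorem. It also shows that $\alpha^\bullet$ cannot be replaced by $\Omega^\bullet/torsion$ in the first result.
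\end{itemize}
As an application, the integrals $\int_Y\rho\,\omega\wedge\overline{\omega'}$ are continuous on the whole space of cycles for all sections of $h_X^\bullet$ (theorem \ref{cycles}). In [B.17] and [B.20] they are shown to be locally bounded and generically continuous, for the sheaves $\alpha_X^\bullet$ and $\beta_X^\bullet$ considered there.

The second result rests on cdh descent for infinitesimal $K$-theory, due to Corti\~nas, Haesemeyer, Schlichting and Weibel [C.06], [CHSW.08]. Three earlier ideas guided its proof and that of the converse. Absolute differential forms correspond to zero-cycles with modulus (Bloch and Esnault [B-E.03]). The quotient of h-differentials by K\"ahler differentials occurs in $K$-theory [CHWW.10]. Spreading out over $\Q$ imposes conditions on cycles (Green and Griffiths [G-G.05]).

Section 1 is preparatory. It includes the exact range of validity of Barlet's original statement. The last section contains two examples.

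\section{Universal pull-back for $h_X^\bullet$ and $\alpha_X^\bullet$}

\parag{Conventions and Notations}
\begin{itemize}
\item Complex spaces are reduced and countable at infinity, and their fibre products carry the reduced structure. ``Generically'' means outside a nowhere dense closed analytic subset.
\item We put $L_X^\bullet:=\tau_*\Omega^\bullet_{\tilde X}$, where $\tau:\tilde X\to X$ is a desingularization.
\item A holomorphic $p$-form $\omega$ on $X_{reg}$ is a section of $\alpha_X^p$ when, locally on $X$ and in a local embedding, $|\omega(\xi)|\le C\|\xi\|$ for all $\xi\in\Lambda^pTX_{reg}$. This is property $(B)$ in [B.17].
\item A {\bf finite covering} is a finite, surjective and open holomorphic map. Recall that a finite map from a space of pure dimension $n$ to a locally irreducible space of pure dimension $n$ is open.
\item Given a closed embedding of $X$ in an open set of $\C^N$ and $k\ge1$, put $q(u):=(u_1^k,\dots,u_N^k)$ and $X':=q^{-1}(X)$. We call $q:X'\to X$ a {\bf Kummer covering}. It is a finite covering whose fibres are the orbits of $G:=(\mathbb Z/k)^N$.
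\end{itemize}

\begin{defn}[{[H-J.14], [J.14]}]
A section of $h_X^p$ on an open set $U$ is a family of holomorphic $p$-forms $\omega_f$ on $M$, indexed by the holomorphic maps $f:M\to U$ from complex manifolds, such that $\omega_{f\circ g}=g^*\omega_f$.
\end{defn}

Any holomorphic map $\phi:X\to Y$ defines a functorial pull-back by $(\hat\phi^*\omega)_f:=\omega_{\phi\circ f}$. On a manifold, $h^\bullet=\Omega^\bullet$. The next two statements are essentially known from [H-J.14] and [J.14]. We prove them in the form we need.

\begin{lemma}\label{lift}
Let $\pi:Y\to X$ be proper and surjective, and let $f:M\to X$ be a map from a connected manifold. There are a connected manifold $M'$, a proper surjective map $\mu:M'\to M$ and a map $f':M'\to Y$ with $\pi f'=f\mu$. The map $\mu$ is a submersion over the complement of a nowhere dense analytic set $A$, so $f$ lifts locally to $Y$ on $M\setminus A$. A holomorphic form on $M\setminus A$ whose pull-back extends holomorphically to $M'$ extends holomorphically to $M$.
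\end{lemma}

\parag{Proof} Desingularize an irreducible component of $M\times_XY$ which maps onto $M$, and apply the theorems of Remmert and Sard. For the last assertion it suffices, by the theorems of Hartogs and Thullen, to extend the form across one point of each hypersurface component $D$ of $A$. Some component of $\mu^{-1}(D)$ maps onto $D$. Near a generic point of it, there are coordinates in which $D=\{z_1=0\}$ and $\mu(w)=(w_1^e,w_2,\dots,w_m)$, with $m=\dim M$. The pull-backs of $z_1^a$ and of $z_1^adz_1$ are holomorphic only for $a\ge0$. So the Laurent expansion of the form has no polar part.\fin

\begin{prop}\label{basic}
\begin{enumerate}
\item A section of $h_X^\bullet$ which vanishes generically is zero.
\item Let $\pi:Y\to X$ be proper and surjective. A section $\omega'$ of $h_Y^\bullet$ whose two pull-backs to $Y\times_XY$ agree is the pull-back of a section of $h_X^\bullet$.
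\item The sheaf $h_X^\bullet$ is coherent and $\Omega_X^\bullet/torsion\subset h_X^\bullet\subset L_X^\bullet$. If $X$ has pure dimension $n$, then $h_X^n=L_X^n$.
\end{enumerate}
\end{prop}

\parag{Proof} 1. The form $\omega_\tau$ vanishes, and every $f$ lifts locally to $\tilde X$ at generic points.

2. The hypothesis says that $\omega'_a=\omega'_b$ whenever $\pi a=\pi b$. With the notations of lemma \ref{lift}, the local lifts of $f$ therefore define a form $\omega_f$ on $M\setminus A$, and $\mu^*\omega_f=\omega'_{f'}$. So $\omega_f$ extends to $M$. Let $g:N\to M$ be a map of manifolds and let $a:N\to Y$ lift $fg$. Near generic points $g=\mu g'$, whence $g^*\omega_f=\omega'_{f'g'}=\omega'_a$. This gives both $g^*\omega_f=\omega_{fg}$ and $\hat\pi^*\omega=\omega'$.

3. Let $X_2$ be a desingularization of $\tilde X\times_X\tilde X$, with projection $\tau_2$ to $X$. By 1 and 2,
\begin{equation}\label{kernel}
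h_X^p=\ker\big(pr_1^*-pr_2^*:\tau_*\Omega^p_{\tilde X}\to(\tau_2)_*\Omega^p_{X_2}\big).
\end{equation}
This gives the coherence and the inclusions. The components of $X_2$ which do not come from the diagonal project into the exceptional set of $\tau$. So both pull-backs of an $n$-form vanish on them.\fin

By 1, we may view sections of $h_X^\bullet$ as holomorphic forms on $X_{reg}$. If the fibres of $\pi$ are the orbits of a finite group of automorphisms, then $Y\times_XY$ is a union of graphs, and 2 says that invariant sections descend.

\parag{Maximality} Consider a class of spaces which contains the manifolds and is stable under passing to open subsets. Suppose that each $X$ in it carries a sheaf $\mathcal F_X$ of holomorphic forms on $X_{reg}$. Suppose that these sheaves have functorial pull-backs, which are the usual ones for open inclusions and for maps of manifolds. Then $\omega\mapsto(f^*\omega)_f$ shows that $\mathcal F_X\subset h_X^\bullet$, compatibly with pull-backs.

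\begin{prop}\label{alpha}
Any holomorphic map $\phi:X\to Y$ pulls back $\alpha_Y^\bullet\cap h_Y^\bullet$ into $\alpha_X^\bullet\cap h_X^\bullet$. Moreover $\alpha_X^\bullet\subset h_X^\bullet$ if and only if $X$ is locally irreducible.
\end{prop}

Thus the main theorem of [B.17] is true for all holomorphic maps between locally irreducible spaces, and on no larger class of spaces.

\parag{Proof} For $\omega$ in $\alpha_Y^p$, the form $\tau^*\omega$ is locally bounded on $\tilde Y$. It extends to a holomorphic form $\tilde\omega$ with
\begin{equation}\label{bound}
|\tilde\omega(\xi)|\le C\|\tau_*\xi\| .
\end{equation}
If $\omega$ is also in $h_Y^p$, lemma \ref{lift} and continuity give $|\omega_f(\xi)|\le C\|f_*\xi\|$ for all $f$. As $\phi$ extends locally to the ambient spaces, the first assertion follows.

If the germ $(X,x)$ is reducible, the function equal to $1$ on one local component and to $0$ on the others is in $\alpha_X^0$ but not in $h_X^0$.

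Assume that $X$ is locally irreducible, so that $\tau:\tilde X\to X$ has connected fibres, and let $\omega$ be a section of $\alpha_X^p$. By proposition \ref{basic} we must show that $a^*\tilde\omega=b^*\tilde\omega$ for maps $a,b:M\to\tilde X$ from a connected manifold with $\tau a=\tau b=:f$.

Let $Z$ be the smallest closed analytic subset containing $f(M)$. It is irreducible. Let $E$ be a desingularization of $\tau^{-1}(Z)$, and $E_2$ one of $E\times_{\tilde X}E$. Both are proper over $Z$. They are submersive over a dense Zariski open subset $Z^0$ of $Z$, which we take inside $Z_{reg}$.

At a point $e\in E$ above $z\in Z^0$, inequality (\ref{bound}) shows that the pull-back of $\tilde\omega$ comes from a unique $c(e)\in\Lambda^pT_z^*Z$. The map $c$ is holomorphic, hence locally constant on the compact fibre $E_z$. Since $E_2$ is submersive over $Z^0$, we have $c(e)=c(e')$ when $e$ and $e'$ have the same image in $\tilde X$. As $\tau^{-1}(z)$ is connected, $c$ is constant on $E_z$. It thus defines a holomorphic form $\omega_Z$ on $Z^0$. Lifting $a$ and $b$ generically to $E$, we get $a^*\tilde\omega=f^*\omega_Z=b^*\tilde\omega$ on the dense open set $f^{-1}(Z^0)$.\fin

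\section{Description of $h_X^\bullet$ by finite coverings}

``H\"older'' will mean locally H\"older continuous, with some positive exponent, in local embeddings. Given holomorphic functions $g_1,\dots,g_l$ and $J=\{j_1<\dots<j_p\}$, write $g_J:=g_{j_1}\cdots g_{j_p}$ and $dg_J:=dg_{j_1}\wedge\dots\wedge dg_{j_p}$. A {\bf logarithmic expression} on $X$ is a sum
$$\Theta=\sum_{|J|=p}\rho_J\,\frac{dg_J}{g_J},$$
where each $\rho_J$ is a H\"older function on $X$ which vanishes on $\{g_J=0\}$. The term of index $J$ is taken to be $0$ at the points where $g_J=0$.

\begin{thm}\label{main}
Let $X$ be a reduced complex space and let $\omega$ be a holomorphic $p$-form on $X_{reg}$. The following properties are equivalent.
\begin{enumerate}[(A)]
\item The form $\omega$ is a section of $h_X^p$.
\item Locally on $X$, $\omega$ is generically equal to a logarithmic expression.
\item Locally on $X$, there is a Kummer covering $q:X'\to X$ such that $q^*\omega$ is generically equal to $\theta=\sum_Ja_J\,du_J$, with $a_J$ continuous on $X'$.
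\end{enumerate}
In (C) we have $\omega_{q\circ f}=f^*\theta$ for every map $f$ from a manifold to $X'$. Near a given point of $X$, one Kummer covering works for all local sections of $h_X^\bullet$.

If $X$ is locally irreducible, these properties are also equivalent to:
\begin{enumerate}
\item[(D)] Locally on $X$, there is a finite covering $q:X'\to X$ such that $q^*\omega$ is a section of $\alpha_{X'}^p$.
\end{enumerate}
\end{thm}

The substantial implication is $(A)\Rightarrow(B)$. We need two lemmas.

\begin{lemma}\label{holder}
\begin{enumerate}
\item If a H\"older function $\rho$ vanishes on the zero set of a holomorphic map $g:X\to\C^m$, then locally $|\rho|\le C\|g\|^\varepsilon$ for some $\varepsilon>0$.
\item If $\pi:Y\to X$ is proper and surjective and $\rho\circ\pi$ is H\"older, then $\rho$ is H\"older.
\item Let $Z,Z'\subset X$ be closed analytic subsets. A function on $Z\cup Z'$ which is H\"older on $Z$ and on $Z'$ extends locally to a H\"older function on $X$.
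\end{enumerate}
\end{lemma}

\parag{Proof} The first point is \L ojasiewicz's inequality. For the second, apply it on $Y\times Y$ to $\rho(\pi(y))-\rho(\pi(y'))$ and $g=\pi(y)-\pi(y')$. For the third, apply the second to $Z\sqcup Z'\to Z\cup Z'$, then McShane's extension theorem.\fin

\begin{lemma}\label{dlog}
Let $\delta,g_1,\dots,g_l$ be holomorphic functions on a germ $(Z,x)$, with $\{\delta\ne0\}$ smooth and dense. After shrinking $Z$, there are a desingularization $\tau:\tilde Z\to Z$, which is an isomorphism over $\{\delta\neq0\}$, and holomorphic functions $g_{l+1},\dots,g_{l'}$ on $Z$, such that:
\begin{enumerate}[i)]
\item $E:=\{\delta\circ\tau=0\}$ has simple normal crossings, and the ideals $(g_J,\delta)\OO_{\tilde Z}$ are invertible for $J\subset[1,l]$;
\item near each point of $\tilde Z$, some of the $g_j$ with $j>l$ vanish only on $E$, and their logarithmic differentials generate $\Omega^1_{\tilde Z}(\log E)$.
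\end{enumerate}
\end{lemma}

\parag{Proof} By Hironaka's theorems we obtain i) with finitely many blow-ups whose centres lie over $\{\delta=0\}$. So there is an effective divisor $D$ supported in $E$ such that $\OO(-D)$ is $\tau$-ample.

Let $y\in\tau^{-1}(x)$, and let $E_1,\dots,E_e$ be the components of $E$ through $y$. For $m$ large, the sheaves $\OO(-mD)$, $\OO(-mD-E_i)$ and $\mathfrak m_y\OO(-mD)$ are generated at $y$ by sections defined near $\tau^{-1}(x)$. Hence there are holomorphic functions $a,b_1,\dots,b_n$ near $\tau^{-1}(x)$ such that $a$ generates $\OO(-mD)$ at $y$, and the $y_i:=b_i/a$ are coordinates centred at $y$ with $E_i=\{y_i=0\}$ for $i\le e$.

For $c$ large, $\delta^c$ annihilates $\tau_*\OO_{\tilde Z}/\OO_Z$ near $x$. So
$$\delta^ca,\qquad \delta^cb_i\quad(i\le e),\qquad \delta^c(a+b_i)\quad(i>e)$$
are holomorphic functions on $Z$. Near $y$ they vanish only on $E$. The differences of their logarithmic differentials include $dy_i/y_i$ for $i\le e$ and $dy_i/(1+y_i)$ for $i>e$. We conclude by the compactness of $\tau^{-1}(x)$.\fin

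\parag{Proof of theorem \ref{main}} We begin with $(A)\Rightarrow(B)$, and shrink $X$ freely around a point $x$. Choose germs
$$X=Z_0\supset Z_1\supset\dots\supset Z_s=\emptyset,\qquad Z_{i+1}=Z_i\cap\{\delta_i=0\},$$
with $\delta_i$ holomorphic on $X$, such that $S_i:=Z_i\setminus Z_{i+1}$ is smooth and dense in $Z_i$. Say that a logarithmic expression {\it represents $\omega$ on $S_i$} if its restriction to $S_i$ is, at every point, the form $\omega_f$ attached to the inclusion $f:S_i\to X$.

Assume that $\Theta=\sum\rho_J\,dg_J/g_J$ represents $\omega$ on all $S_j$ with $j>i$. For $i=s-1$ we take $\Theta=0$. We shall modify $\Theta$ so that it also represents $\omega$ on $S_i$. Put $Z:=Z_i$ and $\delta:=\delta_i$. Apply lemma \ref{dlog}, and extend the new functions $g_j$ to $X$.

\parag{Step 1} Put $\chi_J:=|g_J|^2/(|g_J|^2+|\delta|^2)$. The function $\chi_J\rho_J$, extended by $0$ where $g_J=0$, is H\"older on $X$. Indeed, its pull-back to
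$$\{(z,[v:w])\in X\times\PP^1\ /\ v\,\delta(z)=w\,g_J(z)\}$$
is $\rho_J|v|^2/(|v|^2+|w|^2)$, and lemma \ref{holder} applies. So $\Theta':=\sum\chi_J\rho_J\,dg_J/g_J$ is a logarithmic expression. It has the same coefficients as $\Theta$ on $Z_{i+1}$.

\parag{Step 2} We claim that $\chi_J\,dg_J/g_J$ extends to a $\mathcal C^\infty$ section $\lambda_J$ of the vector bundle $\Omega^p_{\tilde Z}(\log E)$. On a component where $g_J$ vanishes identically, take $\lambda_J=0$. Elsewhere the ideal $(g_J,\delta)$ is locally generated by a monomial $\mu$ in the equations of the components of $E$. Writing $g_J=\mu g'$ and $\delta=\mu\delta'$, we get
$$\chi_J\frac{dg_J}{g_J}=\frac{\overline{g'}}{|g'|^2+|\delta'|^2}\cdot\frac{dg_J}{\mu}.$$
The first factor is smooth. Write $\mu=\prod_{j\in J}\mu_j$, where the monomial $\mu_j$ divides $g_j$. Each form $dg_j/\mu_j=d(g_j/\mu_j)+(g_j/\mu_j)\,d\mu_j/\mu_j$ is logarithmic, and the claim follows.

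\parag{Step 3} The H\"older section $\Delta:=\omega_\tau-\sum_J\rho_J\lambda_J$ of $\Omega^p_{\tilde Z}(\log E)$ vanishes at every point of $E$.

By continuity it suffices to check this at a generic point $y$ of a component $E_1=\{y_1=0\}$. If $g_J(y)=0$, then $\rho_J(y)=0$. If $g_J(y)\ne0$, then $\lambda_J$ is an ordinary smooth form near $y$, equal to $dg_J/g_J$ at $y$. So $\Delta(y)$ is the image, in the fibre of the logarithmic bundle, of the ordinary covector
$$\omega_\tau(y)-\sum_{g_J(y)\ne0}\rho_J(y)\,\frac{dg_J}{g_J}(y).$$
Now $\tau$ maps $E_1$ generically into one stratum $S_j$ with $j>i$, on which $\Theta$ represents $\omega$. As the forms $\omega_f$ are compatible with composition, this covector vanishes on $T_yE_1$. It is therefore divisible by $dy_1=y_1\cdot(dy_1/y_1)$, and its image is zero.

\parag{Step 4} By ii) in lemma \ref{dlog} and a smooth partition of unity, we can write
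$$\Delta=\sum_{K\subset[l+1,l'],\ |K|=p}\sigma_K\,\frac{dg_K}{g_K},$$
where $\sigma_K$ is H\"older on $\tilde Z$ and vanishes on $E$ and on $\{g_K=0\}$. By lemma \ref{holder}, $\sigma_K$ descends to a H\"older function on $Z$ which vanishes on $Z_{i+1}$. By the same lemma it extends to a H\"older function on $X$ which vanishes on $\{g_K=0\}$. Then $\Theta'+\sum\sigma_K\,dg_K/g_K$ represents $\omega$ on all $S_j$ with $j\ge i$. Descending induction on $i$ gives (B).

\parag{The other implications} $(B)\Rightarrow(C)$. Choose an embedding in which the $g_j$ are among the coordinates. By lemma \ref{holder} we have $|\rho_J|\le C|g_J|^\varepsilon$ near $x$. On the Kummer covering of exponent $k>1/\varepsilon$,
$$q^*\Big(\rho_J\frac{dg_J}{g_J}\Big)=k^p\,\frac{\rho_J\circ q}{u_J}\,du_J .$$
The coefficient is $O(|u_J|^{k\varepsilon-1})$, so it extends continuously by $0$. We can treat finitely many generators of $h_X^\bullet$ at the same time. This gives one covering for all sections.

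$(C)\Rightarrow(A)$. For any $f:M\to X'$ the form $f^*\theta$ is continuous. If $f$ is a desingularization, it is generically holomorphic, hence holomorphic. By lemma \ref{lift} the same then holds for every $f$. So $(f^*\theta)_f$ is a section of $h^p_{X'}$. It is $G$-invariant, because it is so generically. It descends to a section of $h_X^p$, which is generically equal to $\omega$. This also proves that $\omega_{q\circ f}=f^*\theta$.

$(C)\Rightarrow(D)$ is now clear. Assume (D), with $X$ locally irreducible. We may replace $X'$ by its normalization. Then $q^*\omega$ is a section of $h^p_{X'}$ by proposition \ref{alpha}. The map $X'\times_XX'\to X$ is open, so the preimage of $X_{reg}$ is dense. The two pull-backs of $q^*\omega$ agree there. Proposition \ref{basic} shows that they agree everywhere, and that (A) holds.\fin

Recall from [K-S.21, theorem 14.1] that, on spaces with rational singularities, all holomorphic forms on the regular part have functorial pull-backs. By maximality they are sections of $h^\bullet$. This gives the following consequence.

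\begin{cor}\label{rational}
Every rational singularity $X$ has a Kummer covering on which all holomorphic forms of $X_{reg}$ are induced by continuous forms of the ambient space.
\end{cor}

\section{Forms which become holomorphic on a finite covering}

We say that a form {\bf becomes holomorphic} on $X'$ if its pull-back is a section of $\Omega^\bullet_{X'}/torsion$. We fix $\Qb\subset\C$. A variety is a reduced separated scheme of finite type, and we use the same letter for the associated complex space. A germ is {\bf defined over $\Qb$} if it is isomorphic to the germ, at some complex point, of a variety over $\Qb$.

\begin{thm}\label{arith}
Let $X$ be a variety over $\Qb$. There is a finite surjective morphism $q:X'\to X$ of varieties over $\Qb$ such that all local sections of $h_X^\bullet$ become holomorphic on $X'$. If $X$ is normal, $q$ can be taken to be a finite covering.
\end{thm}

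\begin{thm}\label{belyi}
Let $(X,x)$ be a normal Gorenstein germ of complex space, of dimension $n$. Let $\omega$ be a holomorphic $n$-form without zeros on $X_{reg}$. The following properties are equivalent.
\begin{enumerate}[i)]
\item The form $\omega$ becomes holomorphic on a finite covering of $(X,x)$.
\item On one finite covering of $(X,x)$, all holomorphic forms of $X_{reg}$ become holomorphic.
\item The singularity $(X,x)$ is rational and defined over $\Qb$.
\end{enumerate}
\end{thm}

The singularity is not assumed to be isolated or algebraic.

\subsection{Construction of the covering}

\parag{Preliminaries} In this subsection, schemes are essentially of finite type over $\Q$, and differential forms are taken relative to $\Q$. Let $K$ be non-connective $K$-theory. Let $HH$ and $HN$ be Hochschild and negative cyclic homology over $\Q$. We view all three as presheaves of spectra and use the following results.
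\begin{itemize}
\item[(K1)] They have localization sequences for closed subsets, and the terms with supports satisfy excision. Their value on $Y\times\PP^r$ is the sum of $r+1$ copies of their value on $Y$, by pull-back and twisting with $\OO,\dots,\OO(-r)$. See [T-T.90] and [CHSW.08, \S2].
\item[(K2)] There are natural maps $ch:K\to HN$, $HN\to HH$ and $B:HH[1]\to HN$. There is also the Hochschild--Kostant--Rosenberg (HKR) map
$$HH(Y)\to\bigoplus_iR\Gamma(Y,\Omega^i_Y)[i],$$
which is an equivalence for regular $Y$. It turns the composite $HH[1]\to HN\to HH$ into the de Rham differential. The resulting map $ch_r:K_0(Y)\to H^r(Y,\Omega_Y^r)$ is the usual Chern character. In particular $ch_r\circ\psi^2=2^rch_r$ for $Y$ projective over a field, where $\psi^2$ is the Adams operation. See [L.92] and [W.97].
\item[(K3)] The fibre $K^{inf}$ of $ch$ satisfies cdh descent [CHSW.08, theorem 4.6]. In particular it is invariant under nilpotent thickenings, and it sends abstract blow-up squares to cartesian squares.
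\end{itemize}
We write $\mathbf L$ for cdh sheafification. It preserves fibre sequences. It does not change the value on the spectrum of a field, since cdh coverings of a field split. By resolution of singularities, a map which is an equivalence on regular schemes becomes an equivalence after applying $\mathbf L$.

The theorem will follow from the next proposition.

\begin{prop}\label{key}
Let $R$ be a local domain essentially of finite type over $\Q$, let $S:=\Spec R$, and let $\omega\in H^0_{cdh}(S,\Omega^p)$ with $p\ge1$. There is a finite extension $F$ of the fraction field of $R$ such that, in $\Omega^p_F$, the form $\omega$ is a $\Q$-linear combination of forms
$$z_1\,dz_2\wedge\dots\wedge dz_{p+1},\qquad z_i\in F\ \text{integral over } R.$$
\end{prop}

The points $(z_1,\dots,z_{p+1})$ will form a cycle representing a Chern class. Put $r:=p+1$ and $\Psi:=\prod_{i=0}^{r-1}(\psi^2-2^i)$. The following moving lemma is a standard argument on the $\gamma$-filtration (compare [F-L.85, ch.~V]).

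\begin{lemma}\label{move}
Let $W$ be a connected scheme with an ample line bundle, and let $Y\subset W$ be closed of dimension $<r$. For any $e\in K_0(W)$, the class $\Psi e$ vanishes on an open neighbourhood of $Y$.
\end{lemma}

\parag{Proof} Choose an iterated projective bundle $\pi:W'\to W$, of relative dimension $d$, on which $e$ is an integral combination of line bundles. Let $I\subset K_0(W')$ be the ideal generated by all $1-[\mathcal L]$, with $\mathcal L$ invertible. It is also generated by the $1-[\mathcal L^{-1}]$ with $\mathcal L$ globally generated.

The operator $P(T)\mapsto P(T^2)-2^iP(T)$ sends $(T-1)^i\mathbb Z[T]$ into $(T-1)^{i+1}\mathbb Z[T]$. Hence $\pi^*\Psi e\in I^r$. For a projective bundle of relative dimension $m$, the direct image of $(1-[\OO(-1)])^m$ is $1$. So there is $\zeta\in I^d$ with $\pi_*\zeta=1$, and $\Psi e=\pi_*(\zeta\cdot\pi^*\Psi e)$ lies in $\pi_*(I^{r+d})$.

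We have $\dim\pi^{-1}(Y)<r+d$. So general sections of $r+d$ globally generated line bundles have no common zero on $\pi^{-1}(Y)$, and their Koszul complex is exact near it. Thus each element of $I^{r+d}$ vanishes near $\pi^{-1}(Y)$. We conclude because $\pi$ is proper.\fin

\parag{Proof of proposition \ref{key}} There are four steps.

\parag{Step 1: a pinched projective space} Put
$$V:=\mathrm{Proj}\big(\Q[T_1,\dots,T_r]+T_0^{r+1}\Q[T_0,\dots,T_r]\big).$$
The natural map $\PP^r\to V$ is a finite homeomorphism. It is an isomorphism over $\A^r=\{T_0\ne0\}$, and it embeds the reduced hyperplane $H=\{T_0=0\}$. By (K3), for every $Y$,
\begin{equation}\label{pinch}
K^{inf}(Y\times V)\simeq K^{inf}(Y\times\PP^r).
\end{equation}
Let $t_i:=T_i/T_0$ and let $o$ be the origin of $\A^r$. Put $V^*:=V\setminus\{o\}$ and
$$\eta:=t_1\,dt_2\wedge\dots\wedge dt_r .$$

Let $F$ be a finitely generated field over $\Q$. For an $r$-form $\xi$ on $V_F$, denote by $\xi'$ its component in the direct summand $\Omega_F^p\otimes_F\Omega^1_{V_F/F}$. We claim that there is an additive map
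$$\lambda:H^r(V_F,\Omega^r_{V_F})\to\Omega_F^p$$
whose composite with $H^r_z(\Omega^r_{V_F})\to H^r(V_F,\Omega^r_{V_F})$ is the Grothendieck residue $\xi\mapsto\mathrm{Res}_z(\xi'\wedge\eta)$, for every $z\in\A^r(F)$.

To see this, work over $F$ with forms relative to $F$. Expand forms along $H$ by their weights under the scaling of $T_0$. The local equation $s=T_0/T_i$ of $H$ has weight $1$, and the $T_j/T_i$ with $j\geq1$ have weight $0$. The weight $0$ part of an $r$-form with poles along $H$ is $(ds/s)\wedge\psi$, with $\psi$ an $(r-1)$-form on $H$. If $j:\A^r\to\PP^r$ is the inclusion, we get an exact sequence of sheaves of $F$-vector spaces
$$0\to\mathcal N\to j_*\Omega^r_{\A^r}\to\Omega_H^{r-1}\to0 .$$
It contains the Poincar\'e residue sequence $0\to\Omega^r_{\PP^r}\to\Omega^r_{\PP^r}(H)\to\Omega^{r-1}_H\to0$. The two middle terms have no higher cohomology, and $r\ge2$. Therefore $H^r(\mathcal N)\simeq H^r(\PP^r,\Omega^r_{\PP^r})\simeq F$, and this trace is the residue on the classes supported at a point $z\in\A^r(F)$.

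Functions and $1$-forms on $V_F$ involve only the weight $0$ and weights $\ge r+1$, while $\eta$ has weight $-r$. So the product with $\eta$ sends $\Omega^1_{V_F/F}$ into $\mathcal N$. Composing with the trace defines $\lambda$.

We shall use two values of $\lambda$, the signs depending only on $r$. For $\omega\in\Omega^p_F$ and $z\in\A^r(F)$,
\begin{align}
\lambda\Big(d\Big[\frac{\omega}{t_1\cdots t_r}\Big]\Big)&=\pm\,\omega,\label{val1}\\
\lambda\Big(\Big[\frac{d(t_1-z_1)\wedge\dots\wedge d(t_r-z_r)}{(t_1-z_1)\cdots(t_r-z_r)}\Big]\Big)&=\pm\,z_1\,dz_2\wedge\dots\wedge dz_r.\label{val2}
\end{align}
The brackets are local cohomology classes at $o$ and at $z$. In both cases only the term in $dt_1$ survives the product with $\eta$.

\parag{Step 2: a class in $K_0$} For a presheaf of spectra $E$ and a scheme $W$, put $E^W(Y):=E(Y\times W)$. Let $E^o$ be the fibre of $E^V\to E^{V^*}$. For our theories it is computed on $Y\times\A^r$, with supports in $Y\times o$.

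The sheaf $\Omega^p_{Y\times\A^r}$ has local cohomology along $Y\times o$ only in degree $r$. So $\omega\mapsto[\omega/t_1\cdots t_r]$ defines a map, natural in $Y$,
$$R\Gamma(Y,\Omega_Y^p)[p-r]\to R\Gamma_{Y\times o}(Y\times\A^r,\Omega^p)[p].$$
After applying $\mathbf L$, the HKR map with supports is an equivalence. As $p-r=-1$, our form $\omega$ defines a class $\beta\in\pi_{-1}\mathbf LHH^o(S)$. Let $\gamma_0\in\pi_0\mathbf LHN^V(S)$ be the image of $B\beta$. Let $\sigma$ be the automorphism $T_1\mapsto-T_1$, and put $\gamma:=\gamma_0-\sigma^*\gamma_0$.

The class $\gamma$ vanishes in $\pi_0\mathbf LHN^{V^*}(S)$, because it comes from a class with supports. It also vanishes in $\pi_0\mathbf LHN^{\PP^r}(S)$. Indeed $\sigma^*\OO(-i)\simeq\OO(-i)$, so $\sigma$ acts trivially on this group by (K1).

By (K3), for $W=V$, $V^*$ or $\PP^r$ we have an exact sequence
$$K_0^{inf}(S\times W)\to\pi_0\mathbf LK^W(S)\xrightarrow{ch}\pi_0\mathbf LHN^W(S)\xrightarrow{\partial}K^{inf}_{-1}(S\times W),$$
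whose first map factors through $K_0(S\times W)$. The vanishing of $\gamma$ on $\PP^r$ and (\ref{pinch}) give $\partial\gamma=0$. So $\gamma=ch(y)$ for some $y\in\pi_0\mathbf LK^V(S)$. The vanishing of $\gamma$ on $V^*$ shows that the restriction of $y$ to $V^*$ comes from a class
$$e\in K_0(S\times V^*).$$

Let $F$ be any finite extension of the fraction field of $R$. Restricting $y$ to $\Spec F$ gives a class $y_F\in K_0(V_F)$, which agrees with $e$ on $V_F^*$. By (K2), and because $\sigma$ changes the sign of $[\omega/t_1\cdots t_r]$,
\begin{equation}\label{chern}
ch_r(y_F)=\pm2\,d\Big[\frac{\omega}{t_1\cdots t_r}\Big]\quad\text{in }H^r(V_F,\Omega^r_{V_F}).
\end{equation}

\parag{Step 3: a finite support} Let $s_0$ be the closed point of $S$. The closed subset $s_0\times H$ of $S\times V^*$ has dimension $r-1$. By lemma \ref{move}, $\Psi e$ vanishes on an open neighbourhood $U\subset S\times V^*$ of it.

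The set $C:=(S\times V)\setminus U$ is proper over $S$. So is $C\cap(S\times H)$, which has no point above $s_0$ and is therefore empty. Hence $C$ is a closed subset of $\A^r_R$ which is proper over $R$, so it is finite over $R$. Choose $F$ such that all points of $C_F$ are rational over $F$. Their coordinates are integral over $R$.

\parag{Step 4: conclusion} The class $\Psi y_F$ vanishes outside the finite set $C_F$, which lies in the smooth part of $V_F$. By localization,
$$\Psi y_F=\sum_{z\in C_F}n_z[\OO_z],\qquad n_z\in\mathbb Z .$$
The Chern character with supports of $\OO_o$ on $\A^r_\Q$ is invariant under the diagonal group $(\Q^*)^r$. So it is $c_0[dt_1\wedge\dots\wedge dt_r/t_1\cdots t_r]$ with $c_0\in\Q$. Pulling back by the morphism $\A^r_F\to\A^r_\Q$ given by $t-z$, we see that $ch_r[\OO_z]$ is $c_0$ times the class in (\ref{val2}). Apply $\lambda\circ ch_r$ and use (\ref{val1}), (\ref{val2}) and (\ref{chern}). We obtain
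$$2\prod_{i=0}^{r-1}(2^r-2^i)\cdot\omega=\pm\,c_0\sum_{z\in C_F}n_z\,z_1\,dz_2\wedge\dots\wedge dz_r ,$$
and the integer on the left is not zero.\fin

\parag{Proof of theorem \ref{arith}} Replacing $X$ by the components of its normalization, we may assume that it is normal and irreducible. This settles the degree $0$. Choose a model $X_0$ over a number field $k$. It has finite type over $\Q$, and $\Omega_{X_0/\Q}=\Omega_{X_0/k}$.

By [H-J.14, corollary 2.8, theorem 3.6 and remark 3.8], the sheaf $U\mapsto H^0_{cdh}(U,\Omega^p)$ on $X_0$ is coherent and is given by the algebraic version of (\ref{kernel}). By flat base change and GAGA, its local sections generate $h_X^p$.

Apply proposition \ref{key} to finitely many generators at a point of $X_0$, for $1\le p\le\dim X$. They remain generators, and the $z_i$ remain integral, over an affine neighbourhood of the point. Finitely many such neighbourhoods cover $X_0$. Let $X_0'$ be the normalization of $X_0$ in a finite extension containing all the fields $F$ obtained. The $z_i$ are regular functions on the corresponding open sets of $X_0'$. So $X':=X_0'\otimes_k\Qb$ has the required property.\fin

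\subsection{The converse}

We first characterize, on any normal germ, the forms in question.

\begin{prop}\label{newton}
Let $(X,x)$ be a normal germ and let $\omega$ be a holomorphic $p$-form on $X_{reg}$. Then $\omega$ becomes holomorphic on a finite covering if and only if $\omega=\hat\phi^*\nu$, where $\phi$ is a holomorphic map from $(X,x)$ to an affine variety $T$ over $\Qb$, and $\nu$ is a germ of section of $h^p_T$.
\end{prop}

\parag{Proof} Suppose that $\omega=\hat\phi^*\nu$, and let $T'\to T$ be given by theorem \ref{arith}. A local component of $X\times_TT'$ of dimension $\dim X$ is a finite covering of $(X,x)$ on which $\omega$ becomes holomorphic.

Conversely, suppose that $\omega$ becomes holomorphic on a germ of finite covering $q:X'\to X$, of degree $k$. Then $q^*\omega=a^*\eta$ for a holomorphic map $a:X'\to\C^l$ and a polynomial $p$-form $\eta$ on $\C^l$. As $X$ is normal, the images by $a$ of the fibres of $q$ define a holomorphic map $\phi:X\to T:=\Sym^k(\A^l)$. The symmetric form $\frac1k\sum_ipr_i^*\eta$ on $(\C^l)^k$ descends to a section $\nu$ of $h^p_T$, by proposition \ref{basic}. Near a generic point of $X$, the local sections of $q$ lift $\phi$ to $(\C^l)^k$. This shows that $\hat\phi^*\nu=\omega$.\fin

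\parag{Proof of theorem \ref{belyi}} Theorem \ref{arith} and the result of [K-S.21] recalled before corollary \ref{rational} give iii) $\Rightarrow$ ii). The implication ii) $\Rightarrow$ i) is trivial.

Assume i), and write $\omega=\hat\phi^*\nu$ as in proposition \ref{newton}. Then $\omega$ is a section of $h_X^n=L_X^n$. As $X$ is Cohen--Macaulay and $\omega$ generates its canonical sheaf, $X$ is rational by Kempf's criterion. It remains to show that $X$ is defined over $\Qb$.

\parag{Step 1: spreading out} Write $\OO_{X,x}=\C\{z\}/(f_1,\dots,f_m)$, with $z=(z_1,\dots,z_N)$. The map $\Qb[z]\to\C\{z\}$ is regular. By Popescu's theorem [P.86], $\C\{z\}$ is thus a filtered inductive limit of smooth $\Qb[z]$-algebras of finite type. So there is such an algebra $A\to\C\{z\}$, with lifts $\tilde f_i\in A$ of the $f_i$, such that:
\begin{itemize}
\item a finite generating set of the relations between the $f_i$ lifts to relations between the $\tilde f_i$;
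\item the homomorphism $\phi^*:\Qb[T]\to\OO_{X,x}$ factors through $A/(\tilde f)$.
\end{itemize}
The homomorphism $A\to\C\{z\}$ is a germ of holomorphic section of the submersion $(\Spec A)(\C)\to\C^N$. Let $y$ be its value at $0$. Choose local coordinates $(z,w_1,\dots,w_d)$ at $y$ in which its image is $\{w=0\}$.

Put $Y:=\Spec A/(\tilde f)$. The fibre of $w:(Y,y)\to(\C^d,0)$ is $(X,x)$. The map $w$ is flat, because the relations lift. Hence $(Y,y)$ is normal and Gorenstein, and $w$ is a submersion of manifolds at the points of $X_{reg}$. Moreover $\phi$ extends to a map $\Phi:Y\to T$. The form $\tilde\omega:=\hat\Phi^*\nu$ is holomorphic on $Y_{reg}$ near $y$, and its restriction to $X_{reg}$ is $\omega$.

\parag{Step 2: the deformation is trivial} The top degree form
$$\Xi:=\tilde\omega\wedge dw_1\wedge\dots\wedge dw_d$$
is the product of a generator of the canonical sheaf of $Y$ by a holomorphic function. This function has no zero on $X_{reg}$, hence none on the normal space $X$. So $\Xi$ is a generator near $y$. As $Y$ is normal, the formula
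$$v_i(g)\,\Xi=\tilde\omega\wedge dw_1\wedge\dots\wedge dw_{i-1}\wedge dg\wedge dw_{i+1}\wedge\dots\wedge dw_d$$
defines derivations $v_i$ of $\OO_{Y,y}$. They satisfy $v_i(w_j)=\delta_{ij}$. Their flows give an isomorphism
$$(X,x)\times(\C^d,0)\to(Y,y),\qquad(\xi,w)\mapsto\exp(w_1v_1)\cdots\exp(w_dv_d)(\xi).$$

\parag{Step 3: an algebraic slice} Among generators of the $\Qb$-algebra $A$, choose $\ell=(\ell_1,\dots,\ell_d)$ which give local coordinates on the submanifold $\{x\}\times(\C^d,0)$ of $Y$. Then $(pr_X,\ell)$ is again an isomorphism of germs, from $(Y,y)$ to $(X,x)\times(\C^d,\ell(y))$. Take $c\in\Qb^d$ close to $\ell(y)$. The fibre $\{\ell=c\}\subset Y$ is defined over $\Qb$, and its germ at one of its complex points is isomorphic to $(X,x)$.\fin

\section{Integration on cycles}

Let $\omega,\omega'$ be sections of $h_X^p$, and let $\rho$ be a continuous function with compact support in $X$. For an irreducible $p$-dimensional analytic subset $Y$ of $X$, with desingularization $f:\tilde Y\to Y$, put
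$$\int_Y\rho\,\omega\wedge\overline{\omega'}:=\int_{\tilde Y}(\rho\circ f)\,\omega_f\wedge\overline{\omega'_f}.$$
Extend this additively to effective $p$-cycles. The cycles may lie in the singular set. Convergence of cycles means convergence of their integration currents, so analytic families are continuous.

\begin{thm}\label{cycles}
Let $X$ be any reduced complex space.
\begin{enumerate}
\item If $Y_\nu\to Y$, then $\int_{Y_\nu}\rho\,\omega\wedge\overline{\omega'}\to\int_Y\rho\,\omega\wedge\overline{\omega'}$.
\item If holomorphic maps $f_\nu:M\to X$ from a manifold converge locally uniformly to $f$, then $\omega_{f_\nu}\to\omega_f$ locally uniformly.
\end{enumerate}
\end{thm}

\parag{Proof} By a partition of unity and theorem \ref{main}, we may assume that there is a Kummer covering $q$ on which $\omega$ and $\omega'$ are induced by continuous ambient forms $\theta$ and $\theta'$. For $Y$ irreducible put $q^*Y:=k^s\,q^{-1}(Y)$, where $s$ is the number of coordinates vanishing identically on $Y$. Extend this additively. Then $q^*Y$ is the only $G$-invariant cycle with direct image $|G|\,Y$. By the formula $\omega_{q\circ f}=f^*\theta$,
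$$|G|\int_Y\rho\,\omega\wedge\overline{\omega'}=\int_{q^*Y}(\rho\circ q)\,\theta\wedge\overline{\theta'} .$$
So it suffices to prove that $q^*Y_\nu\to q^*Y$.

The functions $\varphi_\varepsilon:=\sum_j(|z_j|^2+\varepsilon)^{1/k}$ are smooth, plurisubharmonic and locally uniformly bounded for $0<\varepsilon\le1$, and $\varphi_0\circ q=\|u\|^2$. The Chern--Levine--Nirenberg inequality bounds the local masses of $(dd^c\varphi_\varepsilon)^p$ on $Y_\nu$, independently of $\varepsilon$ and $\nu$. By Fatou's lemma, the cycles $q^*Y_\nu$ have locally bounded volumes. By Bishop's theorem they form a relatively compact sequence. Any limit is $G$-invariant with direct image $|G|\,Y$, so it is $q^*Y$. This proves 1.

For 2, assume that $M$ is open in $\C^m$, with coordinates $w$. The graphs of the $f_\nu$ converge to that of $f$ in $M\times X$. Apply 1 to the $m$-forms $\omega\wedge dw_J$, with $|J|=m-p$, and $dw_1\wedge\dots\wedge dw_m$. We find that the coefficients of $\omega_{f_\nu}$ converge as distributions to those of $\omega_f$. They are holomorphic, so they converge locally uniformly.\fin

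\section{Some examples}

\subsection{The case $X:=\{(x,y,u,v)\in\C^4\ /\ xy=uv\}$}

The form $\omega:=dy\wedge du\wedge dv/y$ generates $L_X^3=h_X^3$, and it is not a section of $\alpha_X^3$ (see [B.17]). Here a covering as in theorem \ref{belyi} can be written down. Take $X':=\{ab=ce\}\subset\C^4$ and $q(a,b,c,e):=(a^2,b^2,c^2,e^2)$. Then
$$q^*\omega=8\,\frac{ce}{b}\,db\wedge dc\wedge de=8a\,db\wedge dc\wedge de .$$

\subsection{The case $X_\lambda:=\{x^3+y^3+z^3+\lambda xyz+t^3=0\}\subset\C^4$}

For $\lambda^3\ne-27$ this is the cone over a smooth cubic surface. It is an isolated rational Gorenstein singularity, with volume form $\omega:=dx\wedge dy\wedge dz/t^2$.

\begin{prop}
For every such $\lambda$, the form $\omega$ becomes a section of $\alpha^3$ on a finite covering of $(X_\lambda,0)$. It becomes holomorphic on a finite covering if and only if $\lambda$ is an algebraic number.
\end{prop}

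\parag{Proof} By corollary \ref{rational} and theorem \ref{belyi}, we only have to show that $\lambda$ is algebraic when $(X_\lambda,0)$ is defined over $\Qb$. An isolated singular point of a variety over $\Qb$ is a $\Qb$-point. So the projectivized tangent cone, which is the cubic surface in $\PP^3$, has an equation over $\Qb$ in suitable coordinates. The plane $t=0$ is a component of its Hessian surface, so it is defined over $\Qb$ in these coordinates. Hence the curve $x^3+y^3+z^3+\lambda xyz=0$ has an algebraic $j$-invariant. This invariant is a non-constant rational function of $\lambda$ with rational coefficients.\fin

\parag{References}
\begin{itemize}
\item{[B.17]} Barlet, D. {\it The sheaf $\alpha_X^\bullet$}, arXiv:1707.07962; J. Singul. 18 (2018).
\item{[B.20]} Barlet, D. {\it New singularity invariants: the sheaf $\beta_X^\bullet$}, arXiv:2003.02612.
\item{[B-E.03]} Bloch, S. and Esnault, H. {\it The additive dilogarithm}, Doc. Math., extra volume Kato (2003).
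\item{[C.06]} Corti\~nas, G. {\it The obstruction to excision in $K$-theory and in cyclic homology}, Invent. Math. 164 (2006).
\item{[CHSW.08]} Corti\~nas, G., Haesemeyer, C., Schlichting, M. and Weibel, C. {\it Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. 167 (2008).
\item{[CHWW.10]} Corti\~nas, G., Haesemeyer, C., Walker, M. and Weibel, C. {\it Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).
\item{[F-L.85]} Fulton, W. and Lang, S. {\it Riemann--Roch algebra}, Springer (1985).
\item{[G-G.05]} Green, M. and Griffiths, P. {\it On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Studies 157 (2005).
\item{[H-J.14]} Huber, A. and J\"order, C. {\it Differential forms in the h-topology}, Algebr. Geom. 1 (2014).
\item{[J.14]} J\"order, C. {\it On the Poincar\'e lemma for reflexive differential forms}, arXiv:1401.7495.
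\item{[Ka.25]} Kaddar, M. {\it Sur certains faisceaux de formes m\'eromorphes sur un espace complexe r\'eduit}, arXiv:2501.09829.
\item{[K.13]} Kebekus, S. {\it Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013).
\item{[K-S.21]} Kebekus, S. and Schnell, C. {\it Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).
\item{[L.92]} Loday, J.-L. {\it Cyclic homology}, Springer (1992).
\item{[P.86]} Popescu, D. {\it General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).
\item{[T-T.90]} Thomason, R. and Trobaugh, T. {\it Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser (1990).
\item{[W.97]} Weibel, C. {\it The Hodge filtration and cyclic homology}, $K$-Theory 12 (1997).
\end{itemize}

\end{document}
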